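# The Lanczos method for matrix functions is optimal up to a bounded delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Lanczos approximation to $f(A)b$, for Hermitian $A$, with the best approximation from the Krylov subspace. Suppose $f$ is analytic on an interval containing the spectrum and solves a linear differential equation with polynomial coefficients. We prove that there is a number $D$, depending only on $f$ and the interval, such that $k+D$ Lanczos steps are at least as accurate as $k$ steps of any Krylov method, for every $k$, $A$ and $b$. This covers all algebraic functions, logarithms, real and imaginary exponentials, Gaussians and most classical special functions. The result also holds for meromorphic functions with a pole, such as the Fermi–Dirac function, but fails for some entire functions. We characterize the analytic functions for which a fixed delay halves the optimal error, and derive two-sided a posteriori error bounds. For the sign function, we show that a single Lanczos iterate can be exponentially far from optimal, while the best iterate so far is always optimal up to a polynomial factor.

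## 1. Introduction

Time stepping for wave and Schrödinger equations, Gaussian sampling, electronic structure calculations and spectral filtering all require the vector $f(A)b$ for a large Hermitian matrix $A$. The usual tool is the Lanczos algorithm. Started from a unit vector $b$, it returns after $m$ steps a matrix $Q_m$ whose orthonormal columns span
$$\mathcal K_m=\{p(A)b:\deg p<m\},$$
together with the tridiagonal matrix $T_m=Q_m^*AQ_m$.

**Definition 1.1.** The $m$-th Lanczos-FA iterate is $\mathsf{lan}_m(f)=Q_mf(T_m)e_1$, with $\mathsf{lan}_0(f)=0$. Its error and the optimal Krylov error are
$$\mathsf{err}_m(f)=\|f(A)b-\mathsf{lan}_m(f)\|_2,\qquad \mathsf{opt}_k(f)=\min_{\deg p<k}\|f(A)b-p(A)b\|_2 .$$

Let $\mu$ be the spectral measure of $(A,b)$, so that $\|g(A)b\|_2$ is the norm $\|g\|_\mu$ in $L^2(\mu)$. Write $\Lambda$ for its support and $n=|\Lambda|$. The algorithm terminates at step $n$, and we set $\mathsf{lan}_m(f)=f(A)b$ for $m\ge n$.

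We use two standard facts [13, 15]. The eigenvalues of $T_m$, called Ritz values, are the zeros of the $m$-th orthogonal polynomial of $\mu$. Also, $\mathsf{lan}_m(f)=p(A)b$, where $p$ interpolates $f$ at the Ritz values.

Arithmetic is exact throughout. Except in Section 5, we shift and scale so that the spectrum lies in $I=[-1,1]$. A constant that depends on $f$ therefore also depends on the original interval.

### 1.1. Near-optimality bounds for Lanczos-FA

Chen, Greenbaum, Musco and Musco [3] sought bounds on $\mathsf{err}_m(f)$ that reflect the fine structure of the spectrum. For piecewise analytic $f$, they bounded it by a multiple of the Lanczos error for one shifted linear system. The strongest bound of this kind would compare $\mathsf{err}$ directly with $\mathsf{opt}$, which no Krylov method can beat. Experiments suggest that the two are close for many functions [1]. Proofs are known for Stieltjes functions and a few other special classes (see Section 2.2).

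The following example limits what a general theorem can say.

**Example 1.2.** Let $f$ be analytic on $I$, let $p\neq f$ be a polynomial, and suppose $f-p$ has $n>\deg p$ distinct zeros in $I$. Take these zeros as $\Lambda$, so that $f(A)b=p(A)b$. Then, for generic weights of $\mu$, we have $\mathsf{err}_j(f)>0$ for all $1\le j<n$.

Indeed, if $\mathsf{err}_j(f)=0$, the Lanczos polynomial equals $p$, so every Ritz value is a zero of $f-p$. This leaves finitely many possibilities for $\det(x-T_j)$. But this polynomial is a nonconstant rational function of the weights: when the weights concentrate on any $j$ points, its zeros tend to those points.

There are three consequences.

1. *A delay is needed.* If $f$ is real and $f^{(k)}$ changes sign, some divided difference on $k+1$ distinct points vanishes. Hence $\mathsf{opt}_k=0<\mathsf{err}_k$ is possible.

2. *A start-up phase is needed.* For $f=e^{itx}$ and $p=1$, we can have $\mathsf{opt}_1=0$ while $\mathsf{err}_j>0$ for about $|t|/\pi$ steps.

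3. *Analyticity is not enough.* Given any $\Psi:\mathbb N\to\mathbb N$, choose integers $n_{i+1}>\max\{n_i,\Psi(n_i+1)\}$. Let $f=\sum_i4^{-n_i^2}\mathcal T_{n_i}$, where $\mathcal T_n$ is the Chebyshev polynomial. Then $f$ is entire. Its tail after the $i$-th term alternates in sign at the extrema of $\mathcal T_{n_{i+1}}$, and so has $n_{i+1}$ zeros. Thus for infinitely many $k$ there is an instance with $\mathsf{opt}_k=0$ and $\mathsf{err}_j>0$ for all $1\le j\le\Psi(k)$.

### 1.2. Our approach and roadmap

Our main result, Theorem 3.1, says that a differential equation rules out the third phenomenon. If $f$ is analytic on $I$ and solves a linear differential equation with polynomial coefficients, then
$$\mathsf{err}_m(f)\le C\rho^{-(m-k)}\,\mathsf{opt}_k(f)\qquad\text{whenever } m\ge\max\{k+d,\,m_0\}.\tag{1.1}$$
Here $C$, $\rho>1$, $d$ and $m_0$ depend only on $f$. The delay $d$ is read off from the degrees in the equation, and is $1$ or $2$ for most common functions. In particular, there is a $D$ such that
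$$\mathsf{err}_{k+D}(f)\le\tfrac12\,\mathsf{opt}_k(f)\qquad\text{for all }k\ge0,\ A,\ b.\tag{1.2}$$
So, on every instance and at every accuracy, the Lanczos iteration count is optimal up to an additive constant.

In Section 2 we use random interpolation nodes to reduce (1.1) to a scalar inequality for divided differences. In Section 3 we prove that inequality. For non-oscillatory equations we also obtain explicit constants with no dependence of the start-up phase on conditioning. Section 4 gives examples, and Section 5 treats the sign function. Appendix A shows that the scalar inequality is necessary for (1.2).

## 2. Lanczos-FA error and divided differences

We take $f$ to be real on $I$. Both $\mathsf{err}_m^2$ and $\mathsf{opt}_k^2$ split into contributions from the real and imaginary parts, so complex functions can be treated one part at a time.

**Lemma 2.1.** *If $\deg p<m$, $\deg q\le m$, and $|f-p|\le|q|$ on the convex hull of $\Lambda$, then $\mathsf{err}_m(f)\le2\|q\|_\mu$.*

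*Proof.* We may assume $0<m<n$. We have $\mathsf{lan}_m(p)=p(A)b$ and $q(T_m)e_1=Q_m^*q(A)b$. The Ritz values lie in the convex hull of $\Lambda$, so
$$\mathsf{err}_m(f)\le\|f-p\|_\mu+\|(f-p)(T_m)e_1\|_2\le\|q\|_\mu+\|q(T_m)e_1\|_2\le2\|q\|_\mu.\qquad\square$$

**Definition 2.2.** For a finite set $Z\subset\mathbb R$, let $\omega_Z(x)=\prod_{z\in Z}(x-z)$, and let $p_Z$ be the polynomial of degree less than $|Z|$ that interpolates $f$ on $Z$. Put
$$f[Z]=\sum_{z\in Z}\frac{f(z)}{\omega_Z'(z)},\qquad f_Z=\frac{f-p_Z}{\omega_Z},\qquad V_d(Z)=\max_{0\le j<d}\big|(x^jf)[Z]\big|.$$

Thus $f_Z(x)=f[Z\cup\{x\}]$ for $x\notin Z$. By partial fractions,
$$\frac{p_Z(z)}{\omega_Z(z)}=\sum_{j\ge0}(x^jf)[Z]\,z^{-j-1}\qquad\text{near }\infty,\tag{2.1}$$
so $V_d(Z)$ measures the $d$ leading coefficients of $p_Z$.

We also need the volume sampling identity of [7, 9]. Let $\nu$ be a finitely supported positive measure with more than $d$ atoms. For a set $Y$ of atoms, put $W(Y)=\Delta(Y)^2\prod_{y\in Y}\nu(\{y\})$, where $\Delta$ is the Vandermonde determinant. Let $G_j=\sum_{|Y|=j}W(Y)$, with $G_0=1$.

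**Lemma 2.3.** *Draw a set $Y$ of $d$ atoms with probability $W(Y)/G_d$, and let $h_Y$ interpolate a real function $g$ on $Y$. Then*
$$\mathbb E\|g-h_Y\|_\nu^2=(d+1)\min_{\deg h<d}\|g-h\|_\nu^2 .$$

*Proof.* By the Cauchy–Binet formula, the Gram determinant of $1,\dots,x^{d-1}$ is $G_d$, and that of $1,\dots,x^{d-1},g$ is $\sum_{|Y'|=d+1}W(Y')g[Y']^2$. Their ratio is the minimum on the right. For $Y'=Y\cup\{x\}$ with $x\notin Y$,
$$W(Y)\,\nu(\{x\})\,(g-h_Y)(x)^2=W(Y')g[Y']^2 .$$
Each $Y'$ arises in $d+1$ ways. $\square$

### 2.1. Bound on Lanczos-FA error in terms of the optimal error

**Theorem 2.4.** *Let $f$ be real and continuous on $I$, and let $k,t\ge0$ and $d\ge1$ be integers. Suppose that for every $Z\subset I$ with $|Z|=k+d$ there is a polynomial $h$ of degree less than $t$ with*
$$|f_Z-h|\le\gamma V_d(Z)\quad\text{on }I\setminus Z.$$
*Then $\mathsf{err}_{k+d+t}(f)\le(2d+1)\gamma\,\mathsf{opt}_k(f)$ for all $A$ and $b$.*

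When $t=0$ we take $h=0$. The hypothesis involves neither $A$ nor $b$, and it allows $f_Z$ to change sign.

*Proof.* We may assume $n>k+d$. For any such $Z$, Lemma 2.1 applied to $p_Z+\omega_Zh$ gives
$$\mathsf{err}_{k+d+t}(f)\le2\gamma V_d(Z)\|\omega_Z\|_\mu.$$
It therefore suffices to find $Z$ with
$$V_d(Z)\,\|\omega_Z\|_\mu\le\sqrt{d(d+1)}\;\mathsf{opt}_k(f).\tag{2.2}$$

Let $p$ attain $\mathsf{opt}_k(f)$. Then $f-p$ has at least $k$ zeros in $I$. Otherwise, some $q$ of degree less than $k$ would make $q(f-p)$ positive away from these zeros, contradicting $\int q(f-p)\,d\mu=0$. Let $X$ consist of $k$ zeros, and put $F=f_X$ and $\nu=\omega_X^2\mu$. Then $\nu$ has more than $d$ atoms, and $\|F\|_\nu=\mathsf{opt}_k(f)$.

Draw $Y$ as in Lemma 2.3 and let $Z=X\cup Y$. For $j<d$, the polynomial $x^jp$ has degree at most $|Z|-2$. Hence
$$(x^jf)[Z]=(x^jF)[Y].\tag{2.3}$$
It follows that $V_d(Z)^2\le d\sum_{y\in Y}F(y)^2/\omega_Y'(y)^2$. Since $W(Y)/\omega_Y'(y)^2=\nu(\{y\})W(Y\setminus\{y\})$,
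$$\mathbb E\,V_d(Z)^2\le d\,\|F\|_\nu^2\,G_{d-1}/G_d .$$

The number $\eta_j=G_{j+1}/G_j$ is the least squared $\nu$-norm of a monic polynomial of degree $j$. Lemma 2.3 with $g=x^d$ gives
$$\mathbb E\|\omega_Z\|_\mu^2=\mathbb E\|\omega_Y\|_\nu^2=(d+1)\eta_d .$$
Also $\eta_d\le\eta_{d-1}$, because $|x|\le1$ on $I$. By Cauchy–Schwarz, (2.2) holds in expectation, and hence for some $Y$. $\square$

Let $E_\rho$ be the closed region bounded by the ellipse with foci $\pm1$ and semi-axes summing to $\rho$.

**Definition 2.5.** We call $f$ *dominated*, with parameters $(d,m_0,\rho,\gamma)$, $\rho>1$, if it is analytic near $E_\rho$ and
$$\max_{E_\rho}|f_Z|\le\gamma V_d(Z)\qquad\text{for all finite }Z\subset I\text{ with }|Z|\ge m_0 .$$

**Corollary 2.6.** *For $f$ real and analytic on $I$, the following are equivalent:*

1. *$f$ is dominated.*
2. *The bound (1.1) holds for some constants and all $k$, $A$, $b$.*
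3. *The bound (1.2) holds for some $D$.*

*If $f$ is dominated, then (1.1) holds with the same $d$, $m_0$ and $\rho$.*

*Proof.* By Bernstein's theorem [16, Thm. 8.2], a function analytic and bounded by $M$ on $E_\rho$ is, on $I$, within $2M\rho^{1-t}/(\rho-1)$ of a polynomial of degree less than $t$. If $f$ is dominated, Theorem 2.4 therefore gives
$$\mathsf{err}_{k+d+t}(f)\le\frac{(4d+2)\gamma\rho}{\rho-1}\,\rho^{-t}\,\mathsf{opt}_k(f)\qquad\text{for }k+d\ge m_0,\ t\ge0.\tag{2.4}$$
For $k<m_0-d$, use $\mathsf{opt}_{m_0-d}\le\mathsf{opt}_k$ and enlarge the constant by $\rho^{m_0}$. This proves (1.1), which implies (1.2) for large $D$. The remaining implication is proved in Appendix A. $\square$

### 2.2. Comparison with previous work

Schweitzer [14] proved $\mathsf{err}_k\le(1+\kappa^2)\,\mathsf{opt}_k$ when $A$ is positive definite with condition number $\kappa$ and $f(x)$ or $f(x)/x$ is a Stieltjes function. Chen and Persson [5] found the sharp constant $\frac12(\kappa^{1/2}+\kappa^{-1/2})$ for this class. On that class their result has no delay and a better constant than ours. Both proofs rely on positivity, and by Example 1.2 their conclusion fails once a derivative of $f$ changes sign.

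Amsel, Chen, Greenbaum, Musco and Musco [1] formalized near instance optimality. They proved it, with a delay, for rational functions whose poles are real and outside the spectral interval. Druskin, Greenbaum and Knizhnerman [8] bounded the error for $e^{-tx}$ by the largest optimal error for $e^{-sx}$, $0\le s\le t$. We know of no earlier near-optimality theorem for general algebraic functions, for $e^{itx}$, or for the sign function.

Several ingredients have precedents. When $Z$ is the set of Ritz values, $V_1(Z)\|\omega_Z\|_\mu$ is Saad's error estimate [13]. Definition 2.5 is a multipoint analogue of Taylor domination, which Batenkov and Yomdin [2] study in connection with linear recurrences and differential equations. What we need in addition is uniformity in the number and position of the nodes.

## 3. Applying our framework

Consider an equation
$$Lf:=\sum_{j=0}^{\ell}a_jf^{(j)}=\psi,\tag{3.1}$$
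where the $a_j$ are polynomials and $a_\ell\neq0$. Let $d(L)$ be the least integer $d\ge1$ such that $\deg a_j\le d-\ell+j$ for every nonzero $a_j$. This number is unchanged by shifting and scaling the interval.

### 3.1. Solutions of differential equations

**Theorem 3.1.** *Let $f$ be real and analytic on $I$ and satisfy (3.1), where either*

- *(a) $\psi$ is a polynomial, possibly zero, or*
- *(b) $\psi$ is meromorphic in $\mathbb C$ and has at least one pole.*

*Then $f$ is dominated. Consequently (1.1) and (1.2) hold for every Hermitian $A$ with spectrum in $I$ and every $b$. In case (a) one can take $d=d(L)$.*

The coefficient $a_\ell$ may vanish on $I$. The proof writes divided differences as contour integrals against $1/\omega_Z$. Integrating against this weight gains a factor $1/|Z|$, so the leading term of (3.1) controls the others.

*Proof.* Choose $\sigma>\rho>1$ such that $f$ is analytic near $E_\sigma$ and $a_\ell$ has no zero on $\Gamma=\partial E_\sigma$.

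In case (a), put $a=1$. In case (b), fix a pole $z_0$ of $\psi$, which necessarily lies outside $\Gamma$. Choose a circle $|z|=R$ that surrounds $\Gamma$, avoids the poles, and satisfies $R-1\ge2(|z_0|+1)$. Let $a$ be the monic polynomial whose zeros are the poles of $\psi$ inside this circle, with multiplicity.

In both cases let $d=d(aL)$. By the Leibniz rule, the equation can be written as
$$\sum_{j=0}^\ell(b_jf)^{(j)}=a\psi,\qquad b_\ell=aa_\ell,\qquad\deg b_j\le d-\ell+j,\tag{3.2}$$
with polynomials $b_j$.

Fix $Z\subset I$ with $N=|Z|$ large, and write $\omega=\omega_Z$ and $V=V_d(Z)$. Below, the constants $C$ and the meaning of "large" do not depend on $Z$.

Let $\mathcal H_s$ be the space of functions that are analytic on and outside $\Gamma$ and are $O(|z|^{s-1})$ at infinity, with norm $\|q\|=\max_\Gamma|q|$. Define
$$\Phi(q)=\frac1{2\pi i}\oint_\Gamma\frac{f(z)q(z)}{\omega(z)}\,dz,\qquad U=\sup\{|\Phi(q)|:q\in\mathcal H_0,\ \|q\|\le1\}<\infty .$$
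Then $\Phi(z^j)=(x^jf)[Z]$, and $\Phi(1/(z-x))=f_Z(x)$ for $x$ inside $\Gamma$. It therefore suffices to prove $U\le CV$.

Every $q\in\mathcal H_d$ is a polynomial of degree less than $d$ plus an element of $\mathcal H_0$. By Cauchy's formula, the coefficients of the polynomial are at most $C\|q\|$. Hence
$$|\Phi(q)|\le C(U+V)\|q\|\qquad\text{for }q\in\mathcal H_d.\tag{3.3}$$

*Step 1: integration gains a factor $1/N$.* For $q\in\mathcal H_s$ with $0\le s<\ell$, put
$$(Sq)(z)=-\omega(z)\int_z^\infty\frac{q(\zeta)}{\omega(\zeta)}\,d\zeta ,$$
with the path outside $\Gamma$. For large $N$ the integrand is $O(|\zeta|^{-2})$, so $Sq$ is single valued. Moreover $Sq\in\mathcal H_{s+1}$ and $(Sq/\omega)'=q/\omega$.

For $z\in\Gamma$, integrate along $\zeta=z+\tau\xi$, $\tau\ge0$, where $\xi$ is the outward unit normal. Let $\delta=\operatorname{dist}(I,\Gamma)$ and $\lambda=\delta/(\operatorname{diam}\Gamma)^2$. For $x\in I$, convexity gives $\operatorname{Re}((z-x)\bar\xi)\ge\delta$. Expanding the square then gives
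$$|\zeta-x|\ge(1+\lambda\tau)|z-x|.$$
The maximum principle for $q/\zeta^s$ gives $|q(\zeta)|\le C(1+\lambda\tau)^s\|q\|$. Therefore
$$\|Sq\|\le C\|q\|\int_0^\infty(1+\lambda\tau)^{s-N}d\tau\le\frac CN\|q\|.\tag{3.4}$$

*Step 2: using the equation.* We claim that
$$|\Phi(b_\ell q)|\le\frac CN(U+V)\|q\|\qquad\text{for }q\in\mathcal H_0.\tag{3.5}$$
Multiply (3.2) by $S^\ell q/\omega$ and integrate by parts around $\Gamma$:
$$\sum_{j=0}^\ell(-1)^j\Phi(b_jS^{\ell-j}q)=\frac1{2\pi i}\oint_\Gamma\frac{a\psi\,S^\ell q}{\omega}\,dz.\tag{3.6}$$
Each $b_jS^{\ell-j}q$ lies in $\mathcal H_d$. By (3.3) and (3.4), the terms with $j<\ell$ obey the bound in (3.5). In case (a), the right side of (3.6) vanishes for large $N$, as we see by moving the contour to infinity. This proves (3.5) in that case.

In case (b), moving the contour to $|z|=R$ bounds the right side by $C(R-1)^{-N}\|q\|$. To compare this with $U+V$, let $v=a/((z-z_0)\omega)$. The residue theorem gives
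$$\frac1{2\pi i}\oint_\Gamma\psi v\,dz=-\frac{(a\psi)(z_0)}{\omega(z_0)}+O\big((R-1)^{-N}\big).$$
Here $(a\psi)(z_0)\neq0$ and $|\omega(z_0)|\le(|z_0|+1)^N$.

By (3.1), the same integral equals $\Phi\big(\omega\sum_j(-1)^j(a_jv)^{(j)}\big)$. The argument of $\Phi$ lies in $\mathcal H_d$. Its norm is at most $CN^\ell$, since $|\omega\,(1/\omega)^{(i)}|\le((N+i)/\delta)^i$ on $\Gamma$. For large $N$, (3.3) now yields
$$(R-1)^{-N}\le2^{-N}(|z_0|+1)^{-N}\le C2^{-N}N^\ell(U+V).$$
This proves (3.5) in case (b).

*Step 3: dividing by the leading coefficient.* Given $q\in\mathcal H_0$, let $h$ be its Hermite interpolant at the zeros of $b_\ell$ outside $\Gamma$, with $h=0$ if there are none. Then $\deg h<d$, and Cauchy's formula bounds the coefficients of $h$ by $C\|q\|$. The function $q_1=(q-h)/b_\ell$ lies in $\mathcal H_0$ and satisfies $\|q_1\|\le C\|q\|$. Applying (3.5) to $\Phi(q)=\Phi(h)+\Phi(b_\ell q_1)$ gives
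$$U\le CV+\frac CN(U+V).$$
For large $N$ this implies $U\le CV$, with a new constant. $\square$

### 3.2. Explicit bounds for non-oscillatory equations

The threshold $m_0$ produced by this proof grows as a singularity approaches $I$. We now remove this dependence when $L$ has a Pólya factorization [12] on $I$:
$$Lg=w_\ell\big(w_{\ell-1}(\cdots(w_0g)'\cdots)'\big)',\qquad w_0,\dots,w_\ell\text{ smooth and positive on }I.\tag{3.7}$$
Up to sign, every real first-order operator whose leading coefficient has no zero in $I$ has this form. Define
$$\operatorname{cond}(L)=\prod_{i=0}^\ell\max_I\frac1{w_i}\;\cdot\;\sum_{j=0}^\ell\max_{|z|=2}|a_j(z)| .$$

**Lemma 3.2.** *Let $Z\subset\mathbb R$ be finite and nonempty, and let $y\in\mathbb R\setminus Z$. There is a node $z\in Z$, with no other node between $z$ and $y$, such that*
$$\left|\int_z^y\Big|\frac{\omega_Z(t)}{t-z'}\Big|\,dt\right|\le2|\omega_Z(y)|\qquad\text{for all }z'\in Z.$$

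*Proof.* By reflection, assume $\omega_Z'(y)/\omega_Z(y)\ge0$. Then some node lies to the left of $y$; let $z$ be the nearest. Put $\alpha=y-z'$. The logarithm of the integrand is concave on $(z,y]$, and its derivative at $y$ is at least $-1/\alpha$. So the integrand is at most $|\omega_Z(y)|e^{(y-t)/\alpha}/|\alpha|$.

If $\alpha>0$, then $\alpha\ge y-z$ and the integral is at most $(e-1)|\omega_Z(y)|$. If $\alpha<0$, it is at most $|\omega_Z(y)|$. $\square$

**Theorem 3.3.** *In case (a) of Theorem 3.1, suppose $L$ has the form (3.7), and let $d=d(L)$. Let $k\ge0$ and $m=k+d$, and assume $m\ge\ell$ and $\deg\psi<m-\ell$. Then*
$$\mathsf{err}_m(f)\le(4d+2)\,(12m)^\ell\operatorname{cond}(L)\;\mathsf{opt}_k(f).$$

*Proof.* Fix $Z_0=Z\subset I$ with $m$ points. Put $g_0=w_0(f-p_Z)$ and $g_i=w_ig_{i-1}'$. By Rolle's theorem, we can form $Z_i$ by choosing a zero of $g_i$ between each two consecutive points of $Z_{i-1}$. Write $\omega_i=\omega_{Z_i}$.

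By interlacing, $\omega_i/\omega_{i-1}$ is a convex combination of the functions $1/(x-z')$, $z'\in Z_{i-1}$. Lemma 3.2 therefore shows that $|g_{i-1}'|\le M|\omega_i|$ on $I$ implies $|g_{i-1}|\le2M|\omega_{i-1}|$ on $I$. Since $g_\ell=\psi-Lp_Z$ is a polynomial, so is $h=g_\ell/\omega_\ell$. Applying the implication $\ell$ times gives
$$\max_I|f_Z|\le2^\ell\Big(\prod_i\max_I\frac1{w_i}\Big)\max_I|h|.\tag{3.8}$$

Let $v$ be the sum of the first $d$ terms of (2.1). Then $p_Z-\omega_0v=O(z^{m-d-1})$, and $L$ raises degrees by at most $d-\ell$. Hence $h+L(\omega_0v)/\omega_\ell=O(1/z)$ at infinity, and for $x\in I$,
$$h(x)=-\frac1{2\pi i}\oint_{|z|=2}\frac{L(\omega_0v)(z)}{\omega_\ell(z)\,(z-x)}\,dz .$$

On this circle, $\operatorname{Re}\frac z{z-z'}\ge\frac23$ for $z'\in I$. So $|\omega_i/\omega_{i-1}|\ge\frac13$ and $|\omega_0/\omega_\ell|\le3^\ell$. For $r\le\ell$ we also have $|\omega_0^{(r)}|\le m^r|\omega_0|$ and $|v^{(r)}|\le m^rV_d(Z)$ there, using $d+\ell\le2m$. Therefore
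$$\max_I|h|\le2\,(6m)^\ell\,V_d(Z)\sum_j\max_{|z|=2}|a_j| .$$
Combine this with (3.8) and apply Theorem 2.4 with $t=0$. $\square$

### 3.3. A priori and a posteriori bounds

Since $\mathsf{opt}_k(f)\le\min_{\deg p<k}\max_{\Lambda}|f-p|$, both theorems give a priori bounds that involve only the eigenvalues of $A$. They hold wherever the Ritz values fall. Theorem 3.1 also justifies the common practice of estimating the error by the difference of two iterates.

**Corollary 3.4.** *Let $f$ be as in Theorem 3.1 and let $0<\varepsilon<1$. Choose $D\ge\max\{d,m_0\}$ with $C\rho^{-D}\le\varepsilon$. Then, for all $k$, $A$ and $b$,*
$$(1-\varepsilon)\,\mathsf{err}_k(f)\le\|\mathsf{lan}_{k+D}(f)-\mathsf{lan}_k(f)\|_2\le(1+\varepsilon)\,\mathsf{err}_k(f).$$
*If $k+D\le n$, the norm of the last $D$ entries of $f(T_{k+D})e_1$ lies between $(1-\varepsilon)\,\mathsf{opt}_k(f)$ and $(1+\varepsilon)\,\mathsf{opt}_k(f)$.*

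*Proof.* By (1.1), $\mathsf{err}_{k+D}\le\varepsilon\,\mathsf{opt}_k\le\varepsilon\,\mathsf{err}_k$. The norm of the last $D$ entries is the distance from $\mathsf{lan}_{k+D}(f)$ to $\mathcal K_k$. Both claims follow from the triangle inequality. $\square$

## 4. Examples

**Example 4.1 (Special functions).** Case (a) of Theorem 3.1 is the class of holonomic functions that are analytic on $I$. It contains all algebraic functions analytic on $I$, and is closed under sums, products, derivatives and integrals. The delay is $d=1$ for $e^{tx}$, and for $(x+c)^\alpha$ and $\log(x+c)$ with $c>1$. It is $d=2$ for $e^{-tx^2}$, $\operatorname{erf}(tx)$, $\cos(t\sqrt{1+x})$ and the $\varphi$-functions of exponential integrators.

Case (b) includes $1/(1+e^{tx})$ and $\tanh(tx)$, with $\ell=0$, and $\log(1+e^{tx})$, with $\ell=1$.

**Example 4.2 (Schrödinger propagator).** For $\cos tx$ and $\sin tx$, identity (3.6) reads $\Phi(q)=-t^2\Phi(S^2q)$. With $\sigma=3$ and $\rho=2$ it gives $U\le Ct^2N^{-2}(U+V)$, where $C$ is absolute. By (2.4), there is an absolute constant $C'$ such that
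$$\mathsf{err}_{k+2+j}(e^{itx})\le C'2^{-j}\,\mathsf{opt}_k(e^{itx})\qquad\text{for }j\ge0,\ k\ge C'(1+|t|).$$
By Example 1.2, a threshold of order $|t|$ is necessary.

**Example 4.3 (Singularities close to the spectrum).** Let $0<\delta\le1$, $u=x^2+\delta^2$, and $\partial=d/dx$. Theorem 3.3 applies to the following functions for every $k\ge1$, with delay $d=2$.

| $f$ | $L$ | bound on $\operatorname{cond}(L)$ |
|---|---|---|
| $\arctan(x/\delta)$, $\log u$ | $u\,\partial$ | $5\delta^{-2}$ |
| $\sqrt u$ | $u^{3/2}\,\partial\,u^{-1/2}=u\partial-x$ | $10\delta^{-3}$ |
| $x/\sqrt u$ | $u^{-1/2}\,\partial\,u^{3/2}\,\partial=u\partial^2+3x\partial$ | $16\delta^{-3}$ |

The delay does not depend on $\delta$, and the constant is polynomial in $k$ and $1/\delta$. In contrast, bounds based on uniform approximation on $I$ decay geometrically only on a scale of $1/\delta$ steps.

## 5. The sign function

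For a discontinuous function, a Ritz value that crosses the jump can cause a large temporary error. Near-optimality then survives for the best iterate so far, the form in which Chen and Meurant [4] proved it for Galerkin residuals of linear systems. We set $\operatorname{sign}(0)=0$.

**Theorem 5.1.** *Let $A$ be Hermitian and nonsingular, and let $\kappa=\|A\|_2\|A^{-1}\|_2$. For every $b$ and $k\ge1$,*
$$\min_{1\le j\le k}\mathsf{err}_j(\operatorname{sign})\le600\,k^{5/2}\kappa\;\mathsf{opt}_k(\operatorname{sign}).\tag{5.1}$$
*Conversely, for $k\ge3$ and $\kappa>1$, the suprema over instances with condition number $\kappa$ satisfy*
$$\sup\frac{\mathsf{err}_k}{\mathsf{opt}_k}\ge\sqrt\kappa\,(2^{k-1}-1),\qquad\sup\frac{\min_{1\le j\le k}\mathsf{err}_j}{\mathsf{opt}_k}\ge\sqrt{k\kappa/2}.\tag{5.2}$$

Scale $A$ so that $\Lambda\subset[-\kappa,-1]\cup[1,\kappa]$, and let $\operatorname{step}_s(x)=\frac12(1+\operatorname{sign}(x-s))$. Constants are reproduced exactly, so it suffices to treat $f=\operatorname{step}_0$.

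### 5.1. A bound in terms of the MINRES residual

Let $\pi_0,\dots,\pi_{n-1}$ be the orthonormal polynomials of $\mu$. For $j<n$, put
$$K_j(x,y)=\sum_{i=0}^j\pi_i(x)\pi_i(y),\qquad r_j(s)=K_j(s,s)^{-1/2}=\min_{\deg q\le j,\ q(s)=1}\|q\|_\mu .$$
Thus $r_j(s)$ is the MINRES residual norm for $(A-s)x=b$.

We use the following *sign rule*. Suppose data on a finite set equal $1$ at its $r$ largest points and $0$ on the set $Z_0$ of remaining points. Their divided difference is that of $1/\omega_{Z_0}$ on the $r$ largest points. Since $1/\omega_{Z_0}$ is completely monotone to the right of $Z_0$, this number is zero or has sign $(-1)^{r-1}$.

The next lemma is a vector analogue of the Chebyshev–Markov–Stieltjes inequalities [15]. Other residual bounds for step and sign functions appear in [3, 10].

**Lemma 5.2.** *For every real $s$ and $j<n$, we have $\mathsf{err}_j(\operatorname{step}_s)\le2r_j(s)$.*

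*Proof.* The minimizer $q$ in the definition of $r_j(s)$ is orthogonal to $(x-s)w$ whenever $\deg w<j$. Suppose $(x-z)(x-\bar z)$ divided $q$. Taking $w=(x-s)q/((x-z)(x-\bar z))$ would give $\|(x-s)q/(x-z)\|_\mu=0$, which is impossible for $j<n$. So $q$ has simple real zeros, and $q=\omega_Z/\omega_Z(s)$ with $|Z|\le j$.

Let $p$ interpolate $\operatorname{step}_s$ on $Z$. Let $g_0$ and $g_1$ be $\operatorname{step}_s$ with the value at $s$ changed to $0$ and $1$ respectively. By the sign rule, the numbers
$$g_1[Z\cup\{s\}]=\frac{1-p(s)}{\omega_Z(s)},\qquad g_0[Z\cup\{s\}]=\frac{-p(s)}{\omega_Z(s)}$$
have nonpositive product. Hence $0\le p(s)\le1$.

For $x\notin Z\cup\{s\}$, take $g=g_1$ if $x>s$ and $g=g_0$ if $x<s$. The two terms on the right of
$$g[Z\cup\{s\}]=g[Z\cup\{x\}]+(s-x)\,g[Z\cup\{s,x\}]$$
have nonnegative product, again by the sign rule. So $|g[Z\cup\{x\}]|\le1/|\omega_Z(s)|$. Thus $|\operatorname{step}_s-p|\le|q|$ on $\mathbb R$, and Lemma 2.1 applies. $\square$

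### 5.2. Proof of the upper bound

The residual $r_k(0)$ can be far larger than $\mathsf{opt}_k(f)$. We will move the jump to a point $y$ where the residual is small, and then find an iterate with no Ritz value between $0$ and $y$. Related results on zeros in spectral gaps are in [6].

We may assume $n>k$. By Lemma 2.3, there is a set $Z\subset\Lambda$ of $k$ points whose interpolant $p=p_Z$ satisfies
$$\eta:=\|f-p\|_\mu\le\sqrt{k+1}\;\mathsf{opt}_k(f).$$
It suffices to find $1\le j\le k$ with $\mathsf{err}_j(f)\le410k^2\kappa\eta$.

Suppose first that all points of $Z$ are positive. Then $p=1$, and the scalar $T_1$ is at least $1-(1+\kappa)\eta^2$. If this bound is positive, $\mathsf{err}_1=\eta$. Otherwise $\mathsf{err}_1\le1\le\sqrt{1+\kappa}\,\eta$. The case of negative points is symmetric. From now on $Z$ has points of both signs, and $z_-<0<z_+$ are the two nodes adjacent to $0$.

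*Step 1: a point with small residual.* By Rolle's theorem, $p'$ vanishes between any two consecutive nodes of the same sign. This accounts for $k-2$ zeros, which are all of them. So $p$ has degree $k-1$ and leading coefficient $f[Z]\neq0$, and it increases from $0$ to $1$ on $[z_-,z_+]$. Let $s$ be the point of this interval with $p(s)=\frac12$. By reflection, assume $s\ge0$. Then
$$\mu([0,s])\le4\eta^2.\tag{5.3}$$

Compare each zero of $p'$ with the next node farther from the origin. For $z_-<t<z_+$, this gives
$$|p'(t)|\le\frac{k\,|f[Z]|}{z_+-z_-}\left(\frac{|\omega_Z(t)|}{t-z_-}+\frac{|\omega_Z(t)|}{z_+-t}\right).$$
Integrate from $s$ to the node supplied by Lemma 3.2. Since $z_+-z_-\ge1+s$,
$$\frac12\le\frac{4k\,|f[Z]|\,|\omega_Z(s)|}{1+s}.$$

For $x\in\Lambda\setminus Z$, choose $z\in Z$ of the opposite sign. In the identity
$$(x-z)f_Z(x)=f[(Z\setminus\{z\})\cup\{x\}]-f[Z],$$
the two divided differences have nonpositive product, by the sign rule. So $|f_Z(x)|\ge|f[Z]|/(2\kappa)$, and $0<|f[Z]|\,\|\omega_Z\|_\mu\le2\kappa\eta$. Combining the two estimates,
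$$r_k(s)\le\frac{\|\omega_Z\|_\mu}{|\omega_Z(s)|}\le\frac{16k\kappa\eta}{1+s}\le\tau:=\frac{16k\kappa\eta}{\sqrt{1+s}}.$$

*Step 2: an approximate gap.* If $r_k(0)\le\tau$, Lemma 5.2 completes the proof. Otherwise let $\beta\in(0,s]$ be the first point where $r_k(\beta)=\tau$, and put $y=\beta\,(1-1/(8k^2))$.

On $[0,\beta]$, the polynomial $K_k(x,x)$ has degree $2k$ and takes values in $[0,\tau^{-2}]$. By Markov's inequality, its derivative there is at most $4k^2/(\beta\tau^2)$ in modulus. Hence
$$r_k(y)\le\sqrt2\,\tau.\tag{5.4}$$

Let $M=8k^2\kappa$. If $\deg w\le k$, then $|w|\le\|w\|_\mu/\tau$ on $[0,\beta]$. By (5.3) and $1+s\le2\kappa$,
$$\int_{[0,\beta]}w^2\,d\mu\le\frac{\|w\|_\mu^2}{4M}.\tag{5.5}$$
Now let $0\le u<v\le y$. We have $(x-u)(x-v)\ge(v-u)^2/M$ if $x\le-1$ or $x>\beta$, and $(x-u)(x-v)\ge-(v-u)^2/4$ everywhere. Thus
$$\int(x-u)(x-v)\,w^2\,d\mu>0\qquad\text{for real }w\neq0\text{ with }\deg w\le k.\tag{5.6}$$

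*Step 3: the kernels at $0$ and $y$ are correlated.* We claim that
$$K_k(0,y)\ge c\sqrt{K_k(0,0)K_k(y,y)},\qquad c=\frac1{9k\sqrt{1+s}}.\tag{5.7}$$
Let $w\ne0$ be real with $\deg w<k$, and let $J$ be the integral of $x(x-y)w^2$ over $\Lambda\setminus[0,\beta]$. By the preceding estimates, $J\ge\beta^2\|w\|_\mu^2/(2M)$. By (5.5), the interval $[0,\beta]$ contributes at most $J/2$ in modulus to each of the three quantities below. On the rest of $\Lambda$ we have $1/(8k^2)\le(x-y)/x\le1+s$. Therefore
$$\langle xw,(x-y)w\rangle_\mu\ge J/2,\qquad\|xw\|_\mu^2\le9k^2J,\qquad\|(x-y)w\|_\mu^2\le2(1+s)J .$$
So the cosine of the angle between $xw$ and $(x-y)w$ is at least $c$.

In the space of real polynomials of degree at most $k$, the hyperplanes $\{xw\}$ and $\{(x-y)w\}$ have normals $K_k(\cdot,0)$ and $K_k(\cdot,y)$. We have shown that the largest principal angle between these hyperplanes has cosine at least $c$. That angle is the acute angle between the normals, so (5.7) holds for $|K_k(0,y)|$.

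It remains to check the sign. If $K_k(v,0)=0$ for some $v\in(0,y]$, then $K_k(x,0)=(x-v)w$ is orthogonal to $xw$, contradicting (5.6). Since $K_k(0,0)>0$, we obtain (5.7).

*Step 4: choosing the iterate.* For $i\le k$, the polynomial $\pi_i$ has at most one zero in $[0,y]$. Otherwise $\pi_i=(x-u)(x-v)w$ would be orthogonal to $w$, contradicting (5.6).

Let $j\le k$ be the largest index for which $\pi_j$ has no zero in $[0,y]$. Then $\pi_i(0)\pi_i(y)\le0$ for $j<i\le k$, so
$$K_k(0,y)\le K_j(0,y)\le\sqrt{K_k(0,0)K_j(y,y)}.$$
With (5.7) and (5.4), this gives $r_j(y)\le r_k(y)/c\le204k^2\kappa\eta$.

If $j=0$, then $\mathsf{err}_1(f)\le1=r_0(y)$, and we are done. Otherwise $T_j$ has no eigenvalue in $[0,y]$, so $\mathsf{lan}_j(f)=\mathsf{lan}_j(\operatorname{step}_y)$. By (5.3) and Lemma 5.2,
$$\mathsf{err}_j(f)\le\|f-\operatorname{step}_y\|_\mu+2r_j(y)\le2\eta+408k^2\kappa\eta\le410k^2\kappa\eta.\qquad\square$$

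### 5.3. Proof of the lower bounds

Choose $X\subset(-\kappa,-1]$ with $k-1$ points, and write $\omega=\omega_X$. Given $\theta\in(0,1)$, put $t=(1-\theta)/(1+\kappa)$. The ratios in (5.2) do not depend on the normalization of $\mu$, so we may take
$$\mu=P\sum_{x\in X}\delta_x+\frac{1-t}{\omega(1)^2}\,\delta_1+\frac t{\omega(-\kappa)^2}\,\delta_{-\kappa},\qquad P\to\infty .$$
The polynomial $\omega/\omega(1)$ shows that $\mathsf{opt}_k(f)\le\sqrt t/\omega(1)$.

For $j<k$, the Ritz values converge to those of $\sum_{x\in X}\delta_x$, which are negative. So for large $P$ we have $\mathsf{lan}_j(f)=0$ and $\mathsf{err}_j(f)=\sqrt{1-t}/\omega(1)$.

The monic orthogonal polynomial of degree $k$ minimizes the $\mu$-norm, and $\theta$ is the mean of $\omega^2\mu$. This polynomial therefore converges to $(x-\theta)\omega$. The Lanczos polynomial at step $k$ converges to $\omega/\omega(\theta)$, so
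$$\liminf_{P\to\infty}\mathsf{err}_k(f)\ge\frac{\sqrt{1-t}}{\omega(1)}\left(\frac{\omega(1)}{\omega(\theta)}-1\right).$$

As $X$ contracts to $-1$, the ratio $\omega(1)/\omega(\theta)$ tends to $(2/(1+\theta))^{k-1}$. Also $(1-t)/t=(\kappa+\theta)/(1-\theta)$. Letting $\theta\to0$ gives the first bound in (5.2). Taking $\theta=1-2/k$ gives the second, because $(k/(k-1))^{k-1}>2$. $\square$

## 6. Conclusion and outlook

For analytic solutions of linear differential equations with polynomial coefficients, no polynomial Krylov method can save more than a bounded number of iterations over Lanczos-FA. For the sign function, the best Lanczos iterate so far is optimal up to a polynomial factor, while the current iterate need not be.

Several questions remain. We have not optimized the constants in Theorem 3.1, and there is a gap between the factors $\sqrt{k\kappa}$ and $k^{5/2}\kappa$ in Theorem 5.1. The proof of that theorem does not give a computable rule for selecting the good iterate, and it does not cover other piecewise analytic functions. Finally, the constants in Section 3 depend on the spectrum only through an enclosing interval. This suggests combining them with Greenbaum's backward error analysis [11] to treat finite precision, which we have not done.

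## Appendix A. Domination is necessary

We complete the proof of Corollary 2.6 by showing that (1.2) implies domination. Since $\mathsf{opt}\le\mathsf{err}$, (1.2) gives $\mathsf{opt}_{k+D}\le\frac12\mathsf{opt}_k$ for every finitely supported measure on $I$.

Fix a finite set $X\subset I$ and let $F=f_X$. For a finitely supported $\nu$ on $I\setminus X$, consider $\mu=\omega_X^{-2}\nu+P\sum_{x\in X}\delta_x$. As $P\to\infty$, the optimal polynomials are forced to interpolate $f$ on $X$, so
$$\mathsf{opt}_{|X|+j}(f)\to e_j:=\min_{\deg h<j}\|F-h\|_\nu .$$
Hence $e_{j+D}\le e_j/2$ for all $j\ge0$. By weak approximation, the same holds when $\nu$ is the arcsine measure. The $j$-th Chebyshev coefficient of $F$ is therefore at most $2^{1-\lfloor j/D\rfloor}\max_I|F|$ in modulus. With $\sigma=2^{1/(2D)}$, it follows that $F$ is analytic near $E_\sigma$ and
$$\max_{E_\sigma}|F|\le B\max_I|F|,$$
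where $B$ depends only on $D$.

Let $\mathcal F$ be the family of functions that are analytic and bounded by $B$ in the interior of $E_\sigma$ and have maximum modulus $1$ on $I$. By Montel's theorem, $\mathcal F$ is compact. By Hurwitz's theorem, there is a $d$ such that every member has fewer than $d$ zeros in $I$, counted with multiplicity.

For $G\in\mathcal F$ and $Y\in I^d$, with repeated nodes allowed, the Hermite interpolant of $G$ on $Y$ is therefore nonzero. Equivalently, $\max_{j<d}|(x^jG)[Y]|>0$. By compactness, this quantity has a positive lower bound on $\mathcal F\times I^d$. For any fixed $\rho\in(1,\sigma)$, Cauchy's formula bounds $G_Y$ on $E_\rho$, uniformly in $G$ and $Y$.

Now split any $Z$ with $|Z|\ge d$ as $X\cup Y$ with $|Y|=d$. Then $f_Z=F_Y$ and (2.3) holds. If $F=0$ there is nothing to prove. Otherwise, the two bounds applied to $G=F/\max_I|F|$ give $\max_{E_\rho}|f_Z|\le\gamma V_d(Z)$, with $\gamma$ independent of $Z$. $\square$

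## References

[1] N. Amsel, T. Chen, A. Greenbaum, C. Musco and C. Musco, *Nearly optimal approximation of matrix functions by the Lanczos method*, NeurIPS 2024, arXiv:2303.03358.

[2] D. Batenkov and Y. Yomdin, *Taylor domination, Turán lemma, and Poincaré–Perron sequences*, arXiv:1301.6033.

[3] T. Chen, A. Greenbaum, C. Musco and C. Musco, *Error bounds for Lanczos-based matrix function approximation*, SIAM J. Matrix Anal. Appl. 43 (2022), arXiv:2106.09806.

[4] T. Chen and G. Meurant, *Near-optimal convergence of the full orthogonalization method*, Electron. Trans. Numer. Anal. 60 (2024).

[5] T. Chen and D. Persson, *Optimal near-optimality bounds for the Lanczos method for matrix functions*, arXiv:2608.07160 (2026).

[6] S. Denisov and B. Simon, *Zeros of orthogonal polynomials on the real line*, J. Approx. Theory 121 (2003).

[7] M. Dereziński and M. Warmuth, *Unbiased estimates for linear regression via volume sampling*, NeurIPS 2017.

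[8] V. Druskin, A. Greenbaum and L. Knizhnerman, *Using nonorthogonal Lanczos vectors in the computation of matrix functions*, SIAM J. Sci. Comput. 19 (1998).

[9] S. Ermakov and V. Zolotukhin, *Polynomial approximations and the Monte-Carlo method*, Theory Probab. Appl. 5 (1960).

[10] J. van den Eshof, A. Frommer, T. Lippert, K. Schilling and H. van der Vorst, *Numerical methods for the QCD overlap operator I: Sign-function and error bounds*, Comput. Phys. Commun. 146 (2002).

[11] A. Greenbaum, *Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences*, Linear Algebra Appl. 113 (1989).

[12] G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. 24 (1922).

[13] Y. Saad, *Analysis of some Krylov subspace approximations to the matrix exponential operator*, SIAM J. Numer. Anal. 29 (1992).

[14] M. Schweitzer, *Near instance optimality of the Lanczos method for Stieltjes and related matrix functions*, SIAM J. Matrix Anal. Appl. 46 (2025), arXiv:2503.04427.

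[15] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[16] L. N. Trefethen, *Approximation Theory and Approximation Practice*, extended ed., SIAM, 2019.
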